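\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Absence of boundary blow-up]{On the absence of boundary blow-up for heat equations with exponential nonlinearities in non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Dirichlet solutions of $u_t-\Delta u=e^u$ in a smooth bounded domain never blow up on the boundary, in finite or infinite time. There is no assumption on the dimension, the shape of the domain, the sign of the solution or the blow-up rate. The result holds for nonlinearities growing like $\exp(u^\alpha)$ with $0<\alpha<2$, and yields a Hopf lemma which is uniform up to the blow-up time.
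\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour near the boundary of the solutions to
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
u_t-\Delta u=f(u) & \text{in } \Omega\times(0,T),\\
u=0 & \text{on } \partial\Omega\times(0,T),
\end{cases}
\end{equation}
where $0<T\le\infty$ and $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^{2,\theta}$. The main example is the solid fuel ignition model $f(u)=\lambda e^u$, $\lambda>0$, see \cite{BE}. In general we assume that $f:\R\to[0,\infty)$ is locally Lipschitz and that, with $F(\xi)=\int_0^\xi f$, there are $\alpha\in(0,2)$, $c_f\ge1$ and $\xi_0\ge1$ such that
\begin{equation}\tag{$H$}\label{H}
0<c_f^{-1}\xi^{\alpha-1}F(\xi)\le f(\xi)\le c_f\,\xi^{\alpha-1}F(\xi)\qquad\text{for }\xi\ge\xi_0 .
\end{equation}
For instance, $f$ may be equal for large $\xi$ to $(2+\sin\xi)e^\xi$, or to $\xi^q\exp(b\xi^\alpha)$ with $q\in\R$ and $b>0$.

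By a solution we mean a function $u\in C^{2,1}(\overline\Omega\times[0,T))$ satisfying \eqref{P}. The solution with any initial datum in $L^\infty(\Omega)$ is of this kind after a translation in time. We fix $L>0$ such that
\begin{equation}\label{data}
u(\cdot,0)\ge-L,\qquad J(u(\cdot,0))\le L,\qquad\text{where }\ J(v):=\int_\Omega\Big(\frac12|\nabla v|^2-F(v)\Big)dx .
\end{equation}
A point $a\in\overline\Omega$ is a \emph{blow-up point} if $u(x_n,t_n)\to\infty$ for some $x_n\to a$ and $t_n\to T$. Whether such a point can lie on $\partial\Omega$ is a classical question. Let $d(x)$ be the distance from $\partial\Omega$ and let $U_\delta:=\{x\in\Omega: d(x)<\delta\}$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{H}, let $u$ solve \eqref{P} and let $t_*\in(0,T)$. There are $\delta,C>0$ and $\vartheta\in(0,1)$, depending only on $\Omega$, $f$, $L$ and $t_*$, such that
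\[
\|u(\cdot,t)\|_{C^{1,\vartheta}(\overline{U_\delta})}\le C\qquad\text{for all }t\in[t_*,T).
\]
In particular, the blow-up set is a compact subset of $\Omega$.
\end{thm}

Friedman and McLeod \cite{FM} proved the compactness of the blow-up set for nonnegative solutions in \emph{convex} domains, by reflection in hyperplanes. The work on non-convex domains has mostly concerned $f(u)=|u|^{p-1}u$. Boundary blow-up was excluded for solutions of type I, that is, solutions blowing up at the rate of the ODE $v'=f(v)$, by Ishige and Mizoguchi \cite{IM} when $(N-2)p\le N+2$. This was extended to all $p>1$ by Fujishima and Ishige \cite{FI2} (see also \cite{FI1}) and by Torebek \cite{T}. For subcritical $p$ the type I bound always holds \cite{MTZ}. Hisa, Takahashi and Zhanpeisov \cite{HTZ} deduced that the blow-up set is then compact, answering a question in \cite{QS}.

For supercritical nonlinearities the statement can fail. Del Pino, Musso and Wei \cite{dPMW} constructed positive solutions that blow up on the boundary of a smooth non-convex domain, for $p=\frac{N+1}{N-3}$ and $N\ge7$. Theorem \ref{main} shows that this does not happen for the exponential, although it grows faster than every power. To our knowledge, removing convexity from the theorem of Friedman and McLeod was open for $f(u)=e^u$. Our proof needs $\alpha<2$, and we make no claim for $\alpha\ge2$.

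We work in the similarity variables of Giga and Kohn \cite{GK1,GK2}. Without a type I bound the rescaled solutions need not be compact. Moreover, the natural rescaled function for $e^u$, namely $u+\log(T-t)$, tends to $-\infty$ on the boundary. We therefore rescale only the independent variables, and replace the passage to a limit in a half-space by quantitative estimates. The main tool is a regularity criterion in which the rescaled energy need not be small: it may grow like a power of the logarithm of the scale. We write
\[
G(x,\tau):=(4\pi\tau)^{-N/2}e^{-|x|^2/(4\tau)},\qquad P_r(x,t):=B_r(x)\times(t-r^2,t].
\]

\begin{thm}\label{crit}
In the setting of Theorem \ref{main}, let $0<\mu<\frac2\alpha-1$ and $c_0>0$. There is $r_0>0$, depending only on $\Omega,f,L,t_*,\mu,c_0$, with the following property. Let $x_0\in\Omega$, $t_0\in[t_*,T)$, $r:=d(x_0)\le r_0$ and $\ell:=\log r^{-2}$. Suppose that for every $(a,t)\in P_{r/2}(x_0,t_0)$ there is $\tau\in[r^2,r]$ such that
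\begin{equation}\label{crithyp}
\tau\int_\Omega|\nabla u(x,t-\tau)|^2\,G(x-a,\tau)\,dx\le\ell^{\mu}.
\end{equation}
Then $u(x_0,t_0)\le c_0\,\ell^{1/\alpha}$.
\end{thm}

A small-energy regularity theorem for stationary weak solutions of $-\Delta u=e^u$ was recently obtained in \cite{FWWW}; we do not use it.

Theorem \ref{main} gives a Hopf lemma that persists up to the blow-up time, and a boundary estimate for the Gelfand problem.

\begin{thm}\label{appl}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] Let $u$ be a positive solution of \eqref{P} with $T<\infty$, and let $t_*\in(0,T)$ and $b\in(0,1]$. There are $\delta,c>0$ such that $\partial_e u(x,t)\ge c$ for all $x\in U_\delta$, all $t\in[t_*,T)$ and all unit vectors $e$ with $e\cdot\nabla d(x)\ge b$.
\item[(ii)] Let $N\ge3$ and let $\Omega$ be star-shaped. There are $\delta,C>0$, depending only on $\Omega$ and $f$, such that every classical solution of $-\Delta v=f(v)$ in $\Omega$, $v=0$ on $\partial\Omega$, satisfies $\|v\|_{C^1(\overline{U_\delta})}\le C$.
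\end{itemize}
\end{thm}

Bounds near the boundary as in (ii) are known in strictly convex domains, by moving planes \cite{dFLN}, and for stable solutions \cite{CFRS}. Here no condition on stability or on the Morse index is needed.

The proofs are organized as follows.
\begin{itemize}
\item[-] In Section \ref{sec2} we insert in the Giga--Kohn energy a bounded weight depending on the rescaled distance from $\partial\Omega$. The resulting inequality (Lemma \ref{mono}) holds without convexity and controls the normal derivative. It implies that the energy grows at most polynomially in the similarity time. An induction on scales then improves the exponent and proves Theorem \ref{crit}.
\item[-] In Section \ref{sec3} we show that the energy centred at a boundary point stays bounded. The difficulty is the contribution of $F(u)$ in a thin layer along $\partial\Omega$. By Theorem \ref{crit}, few Whitney cylinders in this layer contain large values of $u$. By a quantitative Hopf lemma, the source in each of them is controlled by the normal derivative on a small piece of the boundary. A second use of Theorem \ref{crit} gives Theorem \ref{main}.
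\item[-] In Section \ref{sec4} we deduce Theorem \ref{appl}.
\item[-] The Appendix contains the proofs of the auxiliary Lemmas \ref{crude}, \ref{poinc}, \ref{hardy} and \ref{hopf}.
\end{itemize}

\section{Weighted energy estimates and proof of Theorem \ref{crit}}\label{sec2}

The constants $C,c>0$, and the thresholds implicit in the words ``large'' and ``small'', depend only on $\Omega,f,L,t_*$ and on the fixed parameters $\mu,c_0$. Any other dependence is shown by a subscript. We modify $d$ away from $\partial\Omega$ so that $d\in C^2(\R^N)$ has bounded Hessian, $|\nabla d|\le1$, $d>0$ in $\Omega$, and $d$ is the signed distance near $\partial\Omega$. The outer normal is $\nu=-\nabla d$.

Since $f\ge0$, we have $u\ge-L$. Integrating \eqref{H} we find $c_1>0$ such that
\begin{equation}\label{growthf}
|F(\xi)|+f(\xi)\le C\exp(c_1\xi_+^\alpha),\qquad F(\xi)\ge-C,\qquad \xi f(\xi)\ge-C\qquad\text{for }\xi\ge-L .
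\end{equation}
We set
\[
\beta:=\frac1\alpha>\frac12,\qquad\gamma:=\frac1{4(N+3)},\qquad c_*:=\Big(\frac\gamma{c_1}\Big)^{\beta},\qquad\eps_0:=c_f\,c_*^{-\alpha}.
\]
For large $\sigma$, \eqref{growthf} and \eqref{H} give
\begin{align}
|F(\xi)|+f(\xi)&\le Ce^{\gamma\sigma}&&\text{for }-L\le\xi\le c_*\sigma^\beta,\label{low}\\
|F(\xi)|&\le\frac{\eps_0}\sigma\,\xi f(\xi)+Ce^{\gamma\sigma}&&\text{for all }\xi\ge-L.\label{AR}
\end{align}

We need the following rough bounds, which are proved in the Appendix.

\begin{lem}\label{crude}
Let $0\le t_1<t_2<T$ with $t_2-t_1\le1$, and let $\varrho:=\min\{1,T-t_2\}$. Then
\begin{gather}
\int_{t_1}^{t_2}\Big[\int_\Omega\big(u^2+|\nabla u|^2+|F(u)|\big)dx+\int_{\partial\Omega}u_\nu^2\,dS\Big]dt\le C\varrho^{-2},\label{crude1}\\
\int_{t_1}^{t_2}\int_\Omega f(u)\,dx\,dt\le C(t_2-t_1)^{1/2}\varrho^{-2}.\label{crude2}
\end{gather}
\end{lem}

A \emph{centre} is a point $z=(a,t_0)\in\overline\Omega\times[t_*/2,T)$. Given a centre and a large $\sigma$, we put
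\[
\tau:=e^{-\sigma},\qquad x=a+\sqrt\tau\,y,\qquad t=t_0-\tau,\qquad w(y,\sigma):=u(x,t),\qquad\eta:=\frac{d(x)}{\sqrt\tau}.
\]
With $\rho(y):=G(y,1)$ and $\Omega_\sigma:=(\Omega-a)/\sqrt\tau$, we have
\begin{equation}\label{eqw}
\rho\, w_\sigma=\operatorname{div}(\rho\nabla w)+\tau f(w)\rho\quad\text{in }\Omega_\sigma,\qquad w=0\quad\text{on }\partial\Omega_\sigma .
\end{equation}
As a function of $(y,\sigma)$, $\eta$ satisfies
\begin{equation}\label{eta}
\nabla\eta=\nabla d(x),\qquad|\nabla^2\eta|\le C\sqrt\tau,\qquad\eta_\sigma+\tfrac12y\cdot\nabla\eta=\tfrac12\eta .
\end{equation}
We use the weights
\[
g(\eta):=\frac1{16+\eta^2},\qquad\chi:=\eta\, g(\eta)\in\big[0,\tfrac18\big],\qquad\psi:=1+\int_\eta^\infty g\in\big[1,\tfrac32\big],
\]
and note that $0\le-g'\le\chi/8$. We define the following functions of $\sigma$, where unmarked integrals are taken over $\Omega_\sigma$ with respect to $y$:
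\begin{gather*}
D:=\int|\nabla w|^2\rho,\qquad W:=\int w^2\rho,\qquad Q:=\tau\int|F(w)|\rho,\qquad I:=\tau\int wf(w)\rho,\\
Z:=\int w_\sigma^2\rho,\qquad M:=\int|\nabla w|^2\chi\rho,\qquad\cB:=\int_{\partial\Omega_\sigma}w_\nu^2\rho\,dS,\\
E:=\int\Big(\frac12|\nabla w|^2-\tau F(w)\Big)\psi\rho,\qquad\cE:=E_++\frac W\sigma .
\end{gather*}
We write $D_z$, $W_z$, and so on, when the centre matters. The left-hand side of \eqref{crithyp} is $D_{(a,t)}(-\log\tau)$. From the definitions, and by testing \eqref{eqw} with $w$, we get
\begin{equation}\label{basic}
D\le2E+3Q,\qquad E\le D+C\tau,\qquad I=D+\tfrac12W',\qquad|W'|\le2\sqrt{WZ}.
\end{equation}

The letter $R$ denotes any nonnegative function of $\sigma$ such that
\[
\int_s^{s+1}R\,d\sigma\le Ce^{-s/2}\qquad\text{for all large }s,
\]
with $C$ independent of the centre. In the region $|y|>\sigma^{2/3}$ we have $\rho\le e^{-\sigma^{4/3}/4}$, which decays faster than any power of $\tau$. Also, $|y|\le C\tau^{-1/2}$ in $\Omega_\sigma$ and $T-t\ge\tau$. Hence \eqref{crude1} implies
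\begin{equation}\label{tail}
\int_{\Omega_\sigma\cap\{|y|>\sigma^{2/3}\}}|y|^2\big(w^2+|\nabla w|^2+|F(w)|\big)\rho+\int_{\partial\Omega_\sigma\cap\{|y|>\sigma^{2/3}\}}|y|^2w_\nu^2\rho\le R .
\end{equation}
The next inequality is also proved in the Appendix.

\begin{lem}\label{poinc}
If $\sigma$ is large and $d(a)\le2\sqrt\tau$, then $W(\sigma)\le CD(\sigma)$.
\end{lem}

We come to the energy inequality. For power nonlinearities, quasi-monotonicity formulas in non-convex domains were obtained in \cite{BS,MTZ}. Ours combines the Giga--Kohn identity with a Pohozaev identity in the normal direction. An identity of the latter kind is used in \cite{T} to classify bounded self-similar profiles in a half-space.

\begin{lem}\label{mono}
For every centre and almost every large $\sigma$,
\begin{equation}\label{monoineq}
E'+Z+\frac18M+\frac1{64}\cB\le2Q+C\sqrt\tau\,D+R .
\end{equation}
\end{lem}

\begin{proof}
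Since $f$ is locally Lipschitz, difference quotients in time show that $u_t\in L^2_{loc}((0,T);H_0^1(\Omega))$. So $E$ is locally absolutely continuous and the computations below are justified.

Let $\mathsf e:=\frac12|\nabla w|^2-\tau F(w)$. The boundary $\partial\Omega_\sigma$ moves with velocity $y/2$, and on it $w_\sigma=-\frac12(y\cdot\nu)w_\nu$ and $\mathsf e=\frac12w_\nu^2$. Thus \eqref{eqw} gives
\[
E'=\int\Big(-w_\sigma^2\psi-w_\sigma\nabla w\cdot\nabla\psi+\tau F(w)\psi+\mathsf e\,\psi_\sigma\Big)\rho-\frac14\int_{\partial\Omega_\sigma}(y\cdot\nu)w_\nu^2\psi\rho .
\]
Multiplying \eqref{eqw} by $\nabla w\cdot\nabla\psi$ and integrating by parts, we get
\[
\int w_\sigma\nabla w\cdot\nabla\psi\,\rho=\frac12\int_{\partial\Omega_\sigma}w_\nu^2\psi_\nu\rho-\int\nabla^2\psi(\nabla w,\nabla w)\rho+\int\mathsf e\Big(\Delta\psi-\frac y2\cdot\nabla\psi\Big)\rho .
\]
Therefore
\begin{align*}
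E'={}&\int\Big[-w_\sigma^2\psi+\tau F(w)\psi+\nabla^2\psi(\nabla w,\nabla w)+\mathsf e\Big(\psi_\sigma+\frac y2\cdot\nabla\psi-\Delta\psi\Big)\Big]\rho\\
&-\int_{\partial\Omega_\sigma}\Big(\frac{\psi_\nu}2+\frac{(y\cdot\nu)\psi}4\Big)w_\nu^2\rho .
\end{align*}
By \eqref{eta},
\begin{gather*}
\psi_\sigma+\frac y2\cdot\nabla\psi-\Delta\psi=-\frac\chi2+g'|\nabla d|^2+O(\sqrt\tau),\\
\nabla^2\psi(\nabla w,\nabla w)\le\Big(\frac\chi8+C\sqrt\tau\Big)|\nabla w|^2 .
\end{gather*}
So the interior terms containing $\nabla w$ add up to at most $-M/8+C\sqrt\tau D$, and those containing $F(w)$ to at most $2Q$.

On the boundary, $\psi_\nu=1/16$. For $x\in\partial\Omega$, Taylor's formula gives $0\le d(a)\le(x-a)\cdot\nu+C|x-a|^2$, so $y\cdot\nu\ge-C\sqrt\tau|y|^2$. We split the boundary integral at $|y|=\sigma^{2/3}$ and use \eqref{tail}. This shows that the boundary term is at most $-\cB/64+R$.
\end{proof}

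The growth of $\cE$ is governed by the constant $\eps$ in the inequality
\begin{equation}\label{Qeps}
Q\le\frac\eps\sigma\,I+e^{-\sigma/2}.
\end{equation}
By \eqref{AR}, this holds with $\eps=\eps_0$ for every centre and all large $\sigma$.

\begin{lem}\label{growth}
For every centre the following statements hold.
\begin{itemize}
\item[(i)] If $s$ is large and $S\ge s$, then $\cE(S)\le C(S/s)^{10\eps_0}(\cE(s)+1)$.
\item[(ii)] For each $\eps\in(0,1)$ there are $s_\eps$ and $C_\eps$ such that, if $S\ge s\ge s_\eps$ and \eqref{Qeps} holds on $[s,2S]$, then $\cE(S)\le C_\eps(S/s)^{10\eps}(\cE(s)+1)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that \eqref{Qeps} holds on $[s,S']$ for some $\eps>0$. We take $s\ge8\eps$ so large that the coefficient $C\sqrt\tau$ in \eqref{monoineq} is at most $\eps/\sigma$ for $\sigma\ge s$. By \eqref{Qeps} and \eqref{basic},
\[
4Q+\frac\eps\sigma D\le\frac\eps\sigma(5D+2W')+4e^{-\sigma/2}\le\frac\eps\sigma(10E+15Q+2W')+4e^{-\sigma/2}.
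\]
Since $15\eps/\sigma\le2$, it follows that
\[
2Q+\frac\eps\sigma D\le\frac\eps\sigma(10E+2W')+4e^{-\sigma/2}.
\]
Set $\Phi:=E+\eps W/\sigma$. Lemma \ref{mono} and \eqref{basic} yield
\[
\Phi'\le-Z+\frac{10\eps}\sigma E+\frac{3\eps}\sigma W'+R\le\frac{10\eps}\sigma E+\frac{9\eps^2}{\sigma^2}W+R\le\frac{10\eps}\sigma\Phi+R .
\]
Hence
\begin{equation}\label{Phi}
E_+(\sigma)\le\Phi_+(\sigma)\le C_\eps(\sigma/s)^{10\eps}(\cE(s)+1)\qquad\text{on }[s,S'].
\end{equation}

To estimate $W$, we use
\[
\frac{D-2E}3\le Q\le\frac\eps\sigma\Big(D+\frac12W'\Big)+e^{-\sigma/2}.
\]
As $\sigma\ge3\eps$, this gives
\[
W'\ge-\frac{4\sigma}{3\eps}E-\frac{2\sigma}\eps e^{-\sigma/2}\ge W-\frac{2\sigma}\eps\big(\Phi_++e^{-\sigma/2}\big).
\]
We multiply by $e^{S-\sigma}$, integrate over $[S,S']$ and use \eqref{Phi}:
\begin{equation}\label{Wback}
W(S)\le e^{S-S'}W(S')+C_\eps S\,(S/s)^{10\eps}(\cE(s)+1).
\end{equation}

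For (i), take $\eps=\eps_0$ and let $S'\to\infty$. The first term on the right of \eqref{Wback} tends to zero, because $u$ is bounded on $\Omega\times[0,t_0]$. For (ii), take $S'=2S$. By (i), that term is at most $Ce^{-S}S^{1+10\eps_0}(\cE(s)+1)\le C(\cE(s)+1)$.
\end{proof}

Next we show that \eqref{Qeps} holds with a small $\eps$ if the averages of $u$ at a much finer scale are not too large.

\begin{lem}\label{improve}
For each $\eps\in(0,1)$ there are $k_\eps\ge1$ and $s_\eps$ with the following property. Let $z=(a,t_0)$ be a centre, let $\sigma\ge s_\eps$, and assume that $t=t_0-\tau\ge t_*/2$. If
\[
W_{(x,t)}(k_\eps\sigma)\le\tfrac14c_*^2\sigma^{2\beta}\qquad\text{for all }x\in\Omega\text{ with }|x-a|\le\sigma^{2/3}\sqrt\tau,
\]
then \eqref{Qeps} holds at $\sigma$ for the centre $z$.
\end{lem}

\begin{proof}
Let $m:=c_1c_f/\eps$ and $k=k_\eps:=2m+N+4$. We use \eqref{H} where $w\ge(c_f\sigma/\eps)^\beta$, \eqref{low} where $w\le c_*\sigma^\beta$, and \eqref{growthf} in between. This gives
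\[
|F(w)|\le\frac\eps\sigma wf(w)+Ce^{\gamma\sigma}+C\tau^{-m}\mathbf 1_{\{w>c_*\sigma^\beta\}} .
\]
It therefore suffices to prove that $\int_{\{w>c_*\sigma^\beta\}}\rho\le C\tau^m$. The region $|y|>\sigma^{2/3}$ contributes at most $\tau^m$ if $s_\eps$ is large.

Extend $u$ and $f(u)$ by zero outside $\Omega$. By the comparison principle,
\begin{gather*}
u(\cdot,t)\le G(\cdot,\tau^k)*u_+(\cdot,t-\tau^k)+v,\\
v:=\int_{t-\tau^k}^tG(\cdot,t-t')*f(u(\cdot,t'))\,dt' .
\end{gather*}
For $|x-a|\le\sigma^{2/3}\sqrt\tau$, the first term is at most $W_{(x,t)}(k\sigma)^{1/2}\le\frac12c_*\sigma^\beta$. At these points, $u(x,t)>c_*\sigma^\beta$ forces $v(x)\ge1$. By \eqref{crude2},
\[
|\{v\ge1\}|\le\|v\|_{L^1(\R^N)}\le C\tau^{k/2-2}.
\]
Since $\rho\,dy\le\tau^{-N/2}dx$, these points contribute at most $C\tau^{k/2-2-N/2}=C\tau^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $z_0:=(x_0,t_0)$ and $s:=2\ell$, so that $r=e^{-s/4}$. Let $\mu'$ be the midpoint of $(\mu,2\beta-1)$ and let $\eps:=\min\{\mu,1\}/10$.

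By assumption, for each $z\in P_{r/2}(z_0)$ there is $\sigma_z\in[\ell/2,\ell]$ with $D_z(\sigma_z)\le\ell^\mu$. Lemma \ref{poinc} and \eqref{basic} give $\cE_z(\sigma_z)\le C\ell^\mu$. By Lemma \ref{growth}(i),
\begin{equation}\label{start}
\cE_z(\sigma)\le Cs^\mu\qquad\text{for }z\in P_{r/2}(z_0)\text{ and }\sigma\in[s,4s].
\end{equation}

\emph{Step 1.} Put $r_S:=\frac r4(1+s/S)$. We claim that, if $r$ is small,
\begin{equation}\label{claim}
\cE_z(S)\le S^{\mu'}\qquad\text{for all }S\ge s\text{ and all }z\in P_{r_S}(z_0).
\end{equation}
For $S\le4s$ this follows from \eqref{start}. Assume that it holds for $S\le2^js$, where $j\ge2$. Let $S\in(2^js,2^{j+1}s]$ and $z=(a,t_1)\in P_{r_S}(z_0)$.

Take $\sigma\in[4s,2S]$. Then $\sigma/4\in[s,2^js]$. Since $r\ge e^{-\sigma/16}$, we have
\[
r_{\sigma/4}-r_S\ge\frac{rs}{2\sigma}\ge\sigma^{2/3}e^{-\sigma/2}.
\]
So every point $z'=(x,t_1-e^{-\sigma})$ with $|x-a|\le\sigma^{2/3}e^{-\sigma/2}$ belongs to $P_{r_{\sigma/4}}(z_0)$. The induction hypothesis gives $\cE_{z'}(\sigma/4)\le\sigma^{\mu'}$. By Lemma \ref{growth}(i), and since $1+\mu'<2\beta$,
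\[
W_{z'}(k_\eps\sigma)\le k_\eps\sigma\,\cE_{z'}(k_\eps\sigma)\le C\sigma^{1+\mu'}\le\tfrac14c_*^2\sigma^{2\beta}.
\]
By Lemma \ref{improve}, \eqref{Qeps} holds for $z$ on $[4s,2S]$. Now Lemma \ref{growth}(ii) and \eqref{start} give
\[
\cE_z(S)\le C(S/s)^\mu s^\mu=CS^\mu\le S^{\mu'}.
\]
The smallness required of $r$ does not depend on $j$, so \eqref{claim} is proved.

\emph{Step 2.} Suppose that $u(z_0)>c_0\ell^\beta$. We select a point as in the doubling lemma of \cite{PQS}. Let
\[
\Lambda:=\max\{2c_0^{-\alpha},2^\alpha c_1\},\qquad\varrho(z):=\exp(-\Lambda u(z)^\alpha).
\]
Start from $z=z_0$. Whenever $P_{\varrho(z)}(z)$ contains a point at which $u>2u(z)$, move to that point. After $j$ moves the radius is at most $r^{4\cdot2^{j\alpha}}$, and for small $r$ the sum of these numbers is less than $r/8$. Since $u$ is bounded on $\Omega\times[0,t_0]$, the process stops. We obtain $z=(a,t_1)\in P_{r/8}(z_0)$ such that
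\[
K:=u(z)>c_0\ell^\beta\qquad\text{and}\qquad|u|\le2K\ \text{ in }P_\varrho(z),\quad\varrho:=\varrho(z).
\]

By \eqref{growthf} and the choice of $\Lambda$, we have $\varrho^2f(u)\le C$ in $P_\varrho(z)$. We apply the interior H\"older estimate for the heat equation to $K^{-1}u(a+\varrho x,t_1+\varrho^2t)$. It gives $c\in(0,1)$ such that $u\ge K/2$ on the closure of $P_{c\varrho}(z)$.

Let $S:=-2\log(c\varrho)$. Then $s\le S\le CK^\alpha$, and \eqref{claim} gives
\[
K^2\le CW_z(S)\le CS^{1+\mu'}\le CK^{\alpha(1+\mu')}.
\]
Since $\alpha(1+\mu')<2$, we get $K\le C$. This contradicts $K>c_0\ell^\beta$ when $r$ is small.
\end{proof}

\section{The energy at boundary points and proof of Theorem \ref{main}}\label{sec3}

Until the proof of Theorem \ref{main}, we fix a centre $(a,t_0)$ with $a\in\partial\Omega$. Then $W\le CD$ by Lemma \ref{poinc}. Since $u$ is $C^1$ up to time $t_0$, the quantities $D,W,Q,I,M,\cB,E$ are $O(\tau)$ as $\sigma\to\infty$, with constants depending on $u$ and $t_0$. We use this only to know that the integrals below converge and that no terms appear at $\sigma=\infty$.

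By Taylor's formula and \eqref{tail},
\begin{equation}\label{flat}
\eta\le|y|,\qquad|\eta-y\cdot\nabla d|\le C\sqrt\tau|y|^2,\qquad\sqrt\tau\int(1+|y|^2)w^2\rho\le\frac D\sigma+R .
\end{equation}
We need two more lemmas, proved in the Appendix. The second is a local parabolic form of the quantitative Hopf lemma; see \cite{BC} for the elliptic one.

\begin{lem}\label{hardy}
For large $\sigma$, the function $V:=\int w^2\chi\rho$ satisfies
\[
V\le C\log\sigma\,\Big(M+\frac D\sigma\Big)+R .
\]
\end{lem}

\begin{lem}\label{hopf}
Let $x_1\in\Omega$ with $r:=d(x_1)$ small, and let $t_1\ge t_*/4$ with $t_1+3r^2<T$. Then
\[
\int_{t_1-r^2}^{t_1+r^2}\int_{B_{r/4}(x_1)}f(u)\,dx\,dt\le Cr^{N+1}\big(1+|u_\nu(b,t')|\big)
\]
for all $b\in\partial\Omega\cap B_{2r}(x_1)$ and all $t'\in(t_1+2r^2,t_1+3r^2)$.
\end{lem}

Our aim is to absorb the term $2Q$ in \eqref{monoineq}. By \eqref{tail}, we have $Q\le Q_1+Q_2+R$, where $Q_1$ and $Q_2$ are the contributions to $Q$ of the regions
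\[
\{|y|\le\sigma^{2/3},\ \eta>\sigma^{-2/3}\}\qquad\text{and}\qquad\{|y|\le\sigma^{2/3},\ \eta\le\sigma^{-2/3}\},
\]
respectively.

\begin{lem}\label{outer}
For large $s$,
\[
\int_s^\infty Q_1\,d\sigma\le C+C\int_s^\infty\big(\sigma^{-1/6}M+\sigma^{-7/6}D\big)d\sigma .
\]
\end{lem}

\begin{proof}
In the first region $\sigma^{-2/3}<\eta\le\sigma^{2/3}$, so $17\sigma^{2/3}\chi\ge1$ there. By \eqref{AR},
\[
Q_1\le17\eps_0\,\sigma^{-1/3}\,\tau\int wf(w)\chi\rho+R .
\]
Testing \eqref{eqw} with $\chi w$ gives
\[
\tau\int wf(w)\chi\rho=\frac12V'+M-\frac12\int w^2\Big(\chi_\sigma+\Delta\chi-\frac y2\cdot\nabla\chi\Big)\rho .
\]
By \eqref{eta} and \eqref{flat}, the expression in parentheses equals
\[
\chi''(\eta)|\nabla d|^2-\tfrac12\eta\chi'(\eta)+O\big(\sqrt\tau(1+|y|^2)\big).
\]
Moreover, $|\chi''|+\eta|\chi'|\le C\chi$. Hence
\[
\tau\int wf(w)\chi\rho\le\frac12V'+M+CV+C\frac D\sigma+R .
\]
An integration by parts gives $\int_s^\infty\sigma^{-1/3}V'\,d\sigma\le\frac13\int_s^\infty\sigma^{-4/3}V\,d\sigma$. The conclusion follows from Lemma \ref{hardy}, since $\sigma^{-1/3}\log\sigma\le C\sigma^{-1/6}$.
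\end{proof}

\begin{lem}\label{layer}
Let $\kappa:=\alpha/16$. For large $s$,
\[
\int_s^\infty Q_2\,d\sigma\le C+C\int_{s-1}^\infty\big(\sigma^{-1/6}\cB+\sigma^{-1-\kappa}D\big)d\sigma .
\]
\end{lem}

\begin{proof}
We return to the variables $(x,t)$ and regard $\tau,\sigma,y,\eta$ as functions of them. With $\Gamma(x,t):=G(x-a,\tau)$,
\begin{equation}\label{dict}
D\,d\sigma=\Big(\int_\Omega|\nabla u|^2\Gamma\,dx\Big)dt,\qquad\cB\,d\sigma=\Big(\sqrt\tau\int_{\partial\Omega}u_\nu^2\Gamma\,dS\Big)dt .
\end{equation}
We have to estimate $\iint_\cL|F(u)|\Gamma\,dx\,dt$, where
\[
\cL:=\{(x,t):\ x\in\Omega,\ \sigma\ge s,\ |y|\le\sigma^{2/3},\ \eta\le\sigma^{-2/3}\}.
\]

\emph{Step 1: splitting according to the size of $u$.} Let $\ell(x):=\log d(x)^{-2}$, and note that $\ell(x)\ge\sigma$ in $\cL$. Call a point of $\cL$ \emph{bad} if $u>c_*\ell(x)^\beta$ there. Put $\omega:=\beta-\frac{15}{16}$. By \eqref{low} and \eqref{H}:
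\begin{itemize}
\item[-] at points that are not bad, $|F(u)|\le Cd^{-2\gamma}\le Cd^{-1/2}$;
\item[-] at bad points with $u\le\sigma^{\beta+1/16}$, we have $F(u)\le c_f\,u\,u^{-\alpha}f(u)\le C\sigma^\omega f(u)$;
\item[-] where $u>\sigma^{\beta+1/16}$, we have $F(u)\le c_f\,\sigma^{-1-\kappa}uf(u)$.
\end{itemize}
For small $\zeta\ge0$ we have $\int_{\{d=\zeta\}}\Gamma\,dS\le C\tau^{-1/2}$. So the first set contributes at most $C\int_0^1\tau^{-1/4}d\tau\le C$. The third contributes at most
\[
C\int_s^\infty\sigma^{-1-\kappa}\Big(D+\frac12W'+C\tau\Big)d\sigma\le C+C\int_s^\infty\sigma^{-1-\kappa}D\,d\sigma ,
\]
where we integrated by parts and used $W\le CD$. It remains to bound the integral of $\sigma^\omega f(u)\Gamma$ over the bad points.

\emph{Step 2: Whitney cylinders.} Partition $\Omega$ into dyadic cubes $q$ with
\[
4\operatorname{diam}q\le\operatorname{dist}(q,\partial\Omega)\le C\operatorname{diam}q .
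\]
For a cube $q$ of side $h$, consider the cylinders $q\times(jh^2,(j+1)h^2]$, $j\in\mathbb Z$. Let $\cC_i$ be those that contain a bad point, and choose a bad point $(x_i,t_i)$ in each. Let $r_i,\tau_i,\sigma_i,\eta_i,\Gamma_i$ be the values of $d,\tau,\sigma,\eta,\Gamma$ at this point. The side of $\cC_i$ is comparable to $r_i$, and $\eta_i=r_i/\sqrt{\tau_i}\le\sigma_i^{-2/3}$.

On $B_{2r_i}(x_i)\times[t_i-3r_i^2,t_i+3r_i^2]$ we have $\frac12\le\tau/\tau_i\le2$, and
\[
|\nabla\log\Gamma|\le C\sigma_i^{2/3}\tau_i^{-1/2}\le Cr_i^{-1},\qquad|\partial_t\log\Gamma|\le C\sigma_i^{4/3}\tau_i^{-1}\le Cr_i^{-2}.
\]
So on this set $t<t_0$, $|\sigma-\sigma_i|\le1$, and $\Gamma$ is comparable to $\Gamma_i$. It therefore suffices to estimate
\[
\sum_i\sigma_i^\omega\Gamma_im_i,\qquad m_i:=\iint_{\cC_i}f(u)\,dx\,dt .
\]

\emph{Step 3: a lower bound for the normal derivative.} The set
\[
\Sigma_i:=(\partial\Omega\cap B_{2r_i}(x_i))\times(t_i+2r_i^2,t_i+3r_i^2)
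\]
has measure at least $cr_i^{N+1}$. By Lemma \ref{hopf},
\begin{equation}\label{bi}
b_i:=\iint_{\Sigma_i}\sqrt\tau\,(1+u_\nu^2)\Gamma\,dS\,dt\ge c\,\eta_i^{-1}r_i^{-N}\Gamma_im_i^2 .
\end{equation}

\emph{Step 4: a lower bound for the energy.} Fix $\mu>0$, depending only on $\alpha$, with $2\beta-\frac98\le\mu<2\beta-1$. We apply Theorem \ref{crit} with $c_0=c_*$, and with $t_*/4$ in place of $t_*$. Since $(x_i,t_i)$ is bad, there is $(a',t')\in P_{r_i/2}(x_i,t_i)$ such that
\[
\tau'\int_\Omega|\nabla u(x,t'-\tau')|^2G(x-a',\tau')\,dx>\ell(x_i)^\mu\ge\sigma_i^\mu\qquad\text{for all }\tau'\in[r_i^2,2r_i^2].
\]
For such $\tau'$, the time $t'-\tau'$ lies in $T_i:=(t_i-3r_i^2,t_i)$. With $\zeta_i:=|x-x_i|/r_i$, we also have $G(x-a',\tau')\le Cr_i^{-N}e^{-\zeta_i^2/16}$. Moreover, for $t\in T_i$ and all $x$,
\[
\frac{\Gamma(x_i,t)}{\Gamma(x,t)}\le\exp\frac{2|x_i-a||x-x_i|+|x-x_i|^2}{4\tau_i}\le\exp\Big(\frac{\zeta_i}2+\frac{\eta_i^2\zeta_i^2}4\Big).
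\]
We integrate with respect to $d\tau'/\tau'$. Since $\eta_i$ is small, we obtain
\begin{equation}\label{ei}
e_i:=\int_{T_i}\int_\Omega|\nabla u|^2e^{-\zeta_i^2/20}\,\Gamma\,dx\,dt\ge c\,\sigma_i^\mu r_i^N\Gamma_i .
\end{equation}

\emph{Step 5: summation.} We multiply \eqref{bi} and \eqref{ei}. As $2\omega-\mu\le-\frac34$, this gives
\[
\sigma_i^\omega\Gamma_im_i\le C\big(\eta_i\sigma_i^{-3/4}b_ie_i\big)^{1/2}\le C\eta_i^{1/4}b_i+C\eta_i^{3/4}\sigma_i^{-3/4}e_i .
\]
Fix $(x,t)$. The sums of $\mathbf 1_{\Sigma_i}(x,t)$ and of $\mathbf 1_{T_i}(t)e^{-\zeta_i^2/20}$ over the cylinders of a given side $h$ are bounded by $C$, because these cylinders belong to one lattice. For the nonzero terms, $|\sigma_i-\sigma|\le1$ and $\eta_i$ is comparable to $h/\sqrt\tau$. In particular $h/\sqrt\tau\le C\sigma^{-2/3}$. Summing the geometric series over the dyadic values of $h$, we find
\[
\sum_i\eta_i^{1/4}\mathbf 1_{\Sigma_i}\le C\sigma^{-1/6},\qquad\sum_i\eta_i^{3/4}\sigma_i^{-3/4}\mathbf 1_{T_i}e^{-\zeta_i^2/20}\le C\sigma^{-5/4}.
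\]
Both sums vanish for $\sigma<s-1$. By \eqref{dict} and the bound $\sqrt\tau\int_{\partial\Omega}\Gamma\,dS\le C$,
\[
\sum_i\sigma_i^\omega\Gamma_im_i\le C+C\int_{s-1}^\infty\big(\sigma^{-1/6}\cB+\sigma^{-5/4}D\big)d\sigma .
\]
Since $\kappa<\frac18$, the lemma follows.
\end{proof}

\begin{prop}\label{bound}
For every centre $(a,t_0)$ with $a\in\partial\Omega$ and every large $S$,
\[
\int_S^{S+1}D\,d\sigma\le C .
\]
\end{prop}

\begin{proof}
Let $s$ be large. With $C$ and $R$ as in \eqref{monoineq}, set
\[
A:=E_+(s)+\int_s^\infty\big(2Q+C\sqrt\tau D+R\big)d\sigma<\infty .
\]
We integrate \eqref{monoineq} and recall that $E\to0$ at infinity. This gives
\[
\sup_{\sigma\ge s}E\le A,\qquad\int_s^\infty(M+\cB)\,d\sigma\le64A .
\]
Since $D\le2E+3Q$, we also have
\[
\int_S^{S+1}D\,d\sigma\le4A\quad\text{for }S\ge s,\qquad\int_s^\infty\sigma^{-1-\kappa}D\,d\sigma\le Cs^{-\kappa}A .
\]
We insert these bounds in Lemmas \ref{outer} and \ref{layer}. As $\kappa<\frac16$, we obtain
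\[
A\le D(s)+C+C\int_{s-1}^s(\cB+D)\,d\sigma+Cs^{-\kappa}A .
\]
Fix a large $s_1$ with $Cs_1^{-\kappa}\le\frac12$. By \eqref{crude1}, $\int_{s_1-1}^{s_1+1}(\cB+D)\,d\sigma\le C$. So we can choose $s\in[s_1,s_1+1]$ with $D(s)\le C$. For this $s$ we get $A\le C$, which proves the proposition for $S\ge s_1+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0\in\Omega$ with $r:=d(x_0)$ small, let $t_0\in[t_*,T)$, and put $\ell:=\log r^{-2}$. We verify the hypothesis of Theorem \ref{crit} with $\mu=\beta-\frac12$.

Let $b\in\partial\Omega$ be the point nearest to $x_0$, and let $(a,t)\in P_{r/2}(x_0,t_0)$. Then $|a-b|\le2r$. Take $\sigma\in[\ell/2,\ell/2+1]$, so that $r/e\le\tau\le r$. If $|x-a|\le\sigma^{2/3}\sqrt\tau$, then
\[
|x-b|^2-|x-a|^2\le4r\sigma^{2/3}\sqrt\tau+4r^2\le\tau ,
\]
and hence $G(x-a,\tau)\le2G(x-b,\tau)$. By \eqref{tail}, it follows that $D_{(a,t)}\le2D_{(b,t)}+R$ on $[\ell/2,\ell/2+1]$. Proposition \ref{bound} provides a $\sigma$ in this interval with
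\[
D_{(a,t)}(\sigma)\le C\le\ell^\mu .
\]
Theorem \ref{crit} with $c_0=c_*$ now gives $u(x_0,t_0)\le c_*\ell^\beta$.

We apply this with $t_*/2$ in place of $t_*$ and use \eqref{low}. We find $\delta>0$ such that
\[
|u|+f(u)\le Cd^{-2\gamma}\qquad\text{in }U_{2\delta}\times[t_*/2,T).
\]
Since $2\gamma(N+3)=\frac12$, the right-hand side belongs to $L^{N+3}(\Omega)$. The local $L^q$ estimates up to the lateral boundary \cite[Ch.~IV, \S10]{LSU} then bound $u$ in $W^{2,1}_{N+3}(U_\delta\times(t-t_*/4,t))$, uniformly for $t\in[t_*,T)$. For $q>N+2$, functions in $W^{2,1}_q$ have a H\"older continuous spatial gradient \cite[Ch.~II, Lemma~3.3]{LSU}. This proves the theorem.
\end{proof}

\section{Applications: proof of Theorem \ref{appl}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{appl}]
(i) Since $f\ge0$, the function $u$ lies above the Dirichlet solution of the linear heat equation with datum $u(\cdot,0)$. The classical Hopf lemma applies to the latter on the compact interval $[t_*,T]$. Hence there is $c'>0$, depending on $u$ and $T$, such that
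\[
\nabla u=|\nabla u|\,\nabla d,\qquad|\nabla u|\ge c'\qquad\text{on }\partial\Omega\times[t_*,T).
\]
Let $x$ be close to $\partial\Omega$ and let $\hat x$ be its nearest boundary point. Then $\nabla d(x)=\nabla d(\hat x)$, and Theorem \ref{main} gives
\[
\partial_eu(x,t)\ge\partial_eu(\hat x,t)-Cd(x)^\vartheta\ge bc'-Cd(x)^\vartheta .
\]
This is at least $bc'/2$ in $U_\delta$ if $\delta$ is small enough.

(ii) We have $v\ge0$. Since $\Omega$ is star-shaped, the Pohozaev identity gives
\[
\frac{N-2}2\int_\Omega vf(v)\,dx\le N\int_\Omega F(v)\,dx .
\]
By \eqref{H}, $F(\xi)\le\frac{N-2}{4N}\xi f(\xi)+C$ for $\xi\ge0$. Therefore $\int_\Omega|\nabla v|^2=\int_\Omega vf(v)\le C$, with $C$ depending only on $\Omega$ and $f$. So \eqref{data} holds for $u(x,t):=v(x)$ with $L=L(\Omega,f)$. We conclude by Theorem \ref{main} with $T=\infty$ and $t_*=1$.
\end{proof}

\section*{Appendix}

We begin with the rough bounds, which follow from the classical energy argument for blow-up (see \cite[\S17]{QS}).

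\begin{proof}[Proof of Lemma \ref{crude}]
Write $J(t):=J(u(\cdot,t))$ and $X(t):=\int_\Omega u^2dx$. Then $J'=-\int_\Omega u_t^2$, so $J\le L$. By \eqref{H}, for $\xi\ge-L$,
\[
2\big(\xi f(\xi)-2F(\xi)\big)\ge|\xi f(\xi)|-C,\qquad\xi^4+|F(\xi)|+f(\xi)\le C|\xi f(\xi)|+C .
\]
Hence
\begin{equation}\tag{A.1}\label{A1}
X'=-4J+2\int_\Omega\big(uf(u)-2F(u)\big)dx\ge-4J+\int_\Omega|uf(u)|\,dx-C .
\end{equation}
In particular $X'\ge cX^2-C$ on $[0,T)$. Comparison with the corresponding ODE gives $X(t)\le C/\min\{1,T-t\}$. So $X\le C/\varrho$ on $[0,t_2+\varrho/2]$.

Integrating \eqref{A1} over $(t_2,t_2+\varrho/2)$, we get $-J(t_2)\le C\varrho^{-2}$. Thus $\int_0^{t_2}\int_\Omega u_t^2\le C\varrho^{-2}$. By the Cauchy--Schwarz inequality,
\[
|X(t_2)-X(t_1)|\le C(t_2-t_1)^{1/2}\varrho^{-3/2}.
\]
Integrating \eqref{A1} over $(t_1,t_2)$ now gives
\[
\int_{t_1}^{t_2}\int_\Omega|uf(u)|\,dx\,dt\le C(t_2-t_1)^{1/2}\varrho^{-2}.
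\]
This implies \eqref{crude2}. It also bounds the interior terms in \eqref{crude1}, since $\int_\Omega|\nabla u|^2\le2L+2\int_\Omega F(u)$. Finally, multiplying the equation by $\nabla d\cdot\nabla u$ and integrating by parts, we get the Rellich inequality
\[
\int_{\partial\Omega}u_\nu^2\,dS\le C\int_\Omega\big(u_t^2+|\nabla u|^2+|F(u)|\big)dx ,
\]
which bounds the boundary term.
\end{proof}

Next we prove the two inequalities of Poincar\'e type.

\begin{proof}[Proof of Lemma \ref{poinc}]
Extend $w$ by zero and put $\bar w:=\int_{\R^N}w\rho$. The Gaussian Poincar\'e inequality reads
\[
\int_{\R^N}(w-\bar w)^2\rho\le2D .
\]
By the exterior ball condition and the assumption $d(a)\le2\sqrt\tau$, the function $w$ vanishes on a unit ball contained in $B_4(0)$. Hence $\bar w^2\le CD$, and $W\le2D+\bar w^2\le CD$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
Fix $\sigma$ and define
\[
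p(\eta):=\Big(\chi(\eta)+\frac1\sigma\Big)\log\sigma,\qquad h(\eta):=\Big(1+\int_0^\eta\frac{d\xi}{p(\xi)}\Big)^{-1}.
\]
Then $0<h\le1$ and $h'=-h^2/p$. Since $\chi(\xi)\ge\frac1{17}\min\{\xi,1/\xi\}$, we have $1/h\le C(1+\eta^2)$. Thus $\eta h\ge c\chi$.

The integral of $\operatorname{div}(w^2h\rho\nabla\eta)$ over $\Omega_\sigma$ is zero. By \eqref{eta} and \eqref{flat}, this gives
\[
\int w^2\Big(\frac{h^2|\nabla d|^2}p+\frac{\eta h}2\Big)\rho\le2\int|w||\nabla w|\,h|\nabla d|\,\rho+C\frac D\sigma+R .
\]
By Young's inequality, $2|w||\nabla w|h|\nabla d|\le w^2h^2|\nabla d|^2/p+p|\nabla w|^2$. We conclude that
\[
cV\le\int p|\nabla w|^2\rho+C\frac D\sigma+R\le C\log\sigma\Big(M+\frac D\sigma\Big)+R .\qedhere
\]
\end{proof}

It remains to prove the quantitative Hopf lemma.

\begin{proof}[Proof of Lemma \ref{hopf}]
Let $n:=\nabla d(b)$. For small $r$, the ball $B:=B_{5r}(b+5rn)$ is contained in $\Omega$. Taylor's formula gives $(x_1-b)\cdot n\ge\frac9{10}r$, and so
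\[
|x_1-b-5rn|^2\le(4-9+25)r^2<(9r/2)^2 .
\]
Hence $B_{r/4}(x_1)$ lies in $B$, at distance at least $r/4$ from $\partial B$.

Let $G_\Omega\ge G_B$ be the Dirichlet heat kernels of $\Omega$ and $B$. By scaling, the classical Hopf lemma in a fixed ball, and compactness,
\[
\partial_nG_B(b,x,\tau)\ge cr^{-N-1}\qquad\text{for }x\in B_{r/4}(x_1)\text{ and }\tau\in[r^2,4r^2],
\]
where the derivative is taken in the first variable. The Dirichlet solution of the linear heat equation with datum $u(\cdot,0)\ge-L$ is at least $-Cd$ at all times $t'\ge t_*/4$. Since $f\ge0$, Duhamel's formula gives, for $x'\in B$,
\[
u(x',t')\ge-Cd(x')+\int_{t_1-r^2}^{t_1+r^2}\int_{B_{r/4}(x_1)}G_B(x',x,t'-t)f(u(x,t))\,dx\,dt .
\]
We take $x'=b+\zeta n$, divide by $\zeta$ and let $\zeta\to0^+$. This proves the lemma.
\end{proof}

\end{document}
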